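\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^{\mathfrak{p}}\mathcal{H}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
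\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\occ}{occ}

\begin{document}
\title[$\chi$-independence via pointed sheaves]{Cohomological $\chi$-independence via moduli of pointed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\chi$-independence theorem of Maulik and Shen for one-dimensional sheaves on toric del Pezzo surfaces and for Higgs bundles twisted by a divisor of degree $>2g-2$. We prove it in its strong form, as a full support theorem for Hodge modules.

Marking a length one quotient of the sheaf replaces the singular moduli space, locally on the base, by a nonsingular one. On this space a single explicit function is a submersion, and this excludes all supports made of nonreduced curves. Over reduced curves a compact torus splits off topologically, and the remaining supports are excluded by counting degrees. The proof uses neither Ng\^o's support theorem, nor dimension estimates for sheaves on nonreduced curves, nor constructible sheaves on stacks.
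\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All schemes are over $\BC$. Constructible complexes have rational coefficients and are taken in the classical topology.

\subsection{Cohomological $\chi$-independence}
This paper concerns the two families of moduli spaces studied by Maulik and Shen in \cite{MS}.
\begin{enumerate}
\item[(A)] Let $S$ be a del Pezzo surface with $K_S^2\geq 2$, for instance any toric del Pezzo surface. Fix a polarization $L$ and an ample class $\beta$. Then $M^L_{\beta,\chi}$ denotes the moduli space of $L$-semistable 1-dimensional sheaves with Fitting support in $|\beta|$ and Euler characteristic $\chi$.
\item[(B)] Let $C$ be a nonsingular irreducible projective curve of genus $g\geq 2$, and let $D$ be an effective divisor with $\deg D>2g-2$. Then $\widetilde M_{n,\chi}$ denotes the moduli space of semistable $D$-twisted Higgs bundles of rank $n$ and Euler characteristic $\chi$.
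\end{enumerate}
No coprimality is assumed, so these spaces are singular in general.

\begin{thm}[{\cite[Theorem 0.1]{MS}}]\label{thm0.1}
For all integers $\chi$ and $\chi'$ there are graded isomorphisms of intersection cohomology groups
\[
\mathrm{IH}^*(M^L_{\beta,\chi})\simeq \mathrm{IH}^*(M^L_{\beta,\chi'}),\qquad
\mathrm{IH}^*(\widetilde M_{n,\chi})\simeq \mathrm{IH}^*(\widetilde M_{n,\chi'})
\]
which preserve the perverse and the Hodge filtrations.
\end{thm}

\subsection{A support theorem}
Let $M$ be one of these spaces. It carries a proper morphism $h:M\to B$, which is the support map to $B=|\beta|$ in case (A) and the Hitchin map to $B=\bigoplus_{i=1}^nH^0(C,\CO_C(iD))$ in case (B). Let $\pi:\CC\to U$ be the family of nonsingular curves, or nonsingular spectral curves, parameterized by an open subset $U\subset B$. Let $d$ be their genus. Theorem \ref{thm0.1} is a consequence of the following result.

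\begin{thm}[{\cite[Theorem 0.4]{MS}}]\label{thm0.2}
In $D^b\mathrm{MHM}(B)$ we have
\begin{equation}\label{main}
Rh_*\IC_M\simeq\bigoplus_{i=0}^{2d}\IC\left(\wedge^iR^1\pi_*\BQ_\CC\right)[-i+d].
\end{equation}
\end{thm}

The \emph{supports} of a direct sum of shifted simple perverse sheaves are the supports of its simple summands. The content of Theorem \ref{thm0.2} is that $B$ is the only support of $Rh_*\IC_M$.

The main difficulty lies over the nonreduced curves, and we deal with it as follows. Cut a component of multiplicity $m\geq2$ by a transversal curve with local coordinate $y$. Near the intersection point, a sheaf restricts on the transversal to an $m$-dimensional vector space, on which $y$ acts by a matrix $A$. We add to the moduli problem a covector $\phi$ with $\phi A=t\phi$. With a suitable stability condition, this gives a nonsingular variety $X$ which is proper and generically finite over an \'etale open of $M$. The function
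\[
f=\tr A-mt
\]
vanishes wherever the $m$ eigenvalues of $A$ stay together, and a short calculation with Serre duality shows that it is a submersion on $X$. A submersion has no vanishing cycles, so no support lies in its zero locus. This argument needs no information on the dimensions of the fibers of $h$.

For $m=1$ the same space $X$ is a family of compactified Jacobians of reduced curves, which we treat by a direct topological argument.

\subsection{Relation to earlier work}
The proof in \cite{MS} follows the strategy of Chaudouard--Laumon \cite{CL} and has three main parts. It extends Ng\^o's support theorem \cite{Ngo} to self-dual complexes, using weights over finite fields. It bounds the dimensions of all fibers of the moduli stack over $B$, by reduction to the nilpotent cone. Finally it splits $\IC_M$ off an unbounded direct image from the stack. Yuan \cite{Yuan} extended the dimension bound, and with it the theorem, to all del Pezzo surfaces. Kinjo \cite{Kinjo} proved a general decomposition theorem for good moduli morphisms, and de Cataldo--Kim--Schnell \cite{dCKS} gave a Hodge-theoretic approach to Ng\^o's theorem. Our proof needs none of the three parts, in either their original or their later forms. A different route to $\chi$-independence, through $p$-adic integration and BPS invariants, is developed in \cite{COW, GWZ}. For the analogous problem on symplectic surfaces see \cite{KK, DHKSV}.

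Several of our ingredients have precedents. The covector $\phi$ is a minimal parabolic structure. Our stability condition is modelled on that of framed objects \cite{Mein}, and for $m=1$ it is Esteves's quasistability \cite{Esteves}. Wu \cite{Wu} uses a nonsingular moduli space with perturbed stability to control the intersection complex of universal compactified Jacobians. Spaces of length one quotients also appear in Zhao's work \cite{Zhao} on the $P=C$ conjecture. Smoothness of the evaluation or residue map of a Higgs field at a point is exploited in \cite{MS2, HMMS}, in \cite{MS2} together with vanishing cycles. The principle that supports are constrained by the differential of the map is that of Migliorini--Shende \cite{MiSh}. The degree count in Section \ref{sec3} is Ng\^o's, building on an argument of Goresky--MacPherson. There we replace his freeness theorem by a splitting of torus actions of the kind found by Conner--Raymond \cite{CR}. To our knowledge, the exclusion of nonreduced supports by the function $f$ is new.

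\subsection{Plan of the paper}\label{plan}
Section \ref{sec1} puts (A) and (B) in a common setting. Section \ref{sec2} constructs $X$ and shows that $f$ is a submersion. Section \ref{sec3} treats reduced curves, and Section \ref{sec4} concludes. Besides the GIT construction of $M$ and standard algebraic geometry, we use the following results.
\begin{enumerate}
\item[(I)] (\cite{BBD, Saito}) The direct image of an intersection complex under a proper morphism is a direct sum of shifted simple perverse sheaves. As a complex of mixed Hodge modules, it is a direct sum of shifted intersection complexes of polarizable variations of Hodge structure.
\item[(II)] (\cite[Section 4.2]{Dimca}) The vanishing cycle functor $\varphi_f$ of a function $f$ commutes with proper direct images. It kills the constant sheaf if $f$ is smooth. On complexes supported in $f^{-1}(0)$ it is the identity up to shift.
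\item[(III)] (\cite[Section 2]{King}, \cite{Luna}) Let a reductive group $G$ with a character $\theta$ act on an affine scheme $Y$ of finite type. A point $x$ is $\theta$-semistable if and only if $\langle\theta,\lambda\rangle\geq0$ for all one-parameter subgroups $\lambda$ such that $\lim_{z\to0}\lambda(z)x$ exists. The quotient of the semistable locus is projective over $Y\sslash G$. If all stabilizers on this locus are trivial, the quotient map is a principal bundle.
\item[(IV)] (\cite[Theorem 2.3]{MRV}) For a connected reduced projective curve with planar singularities, the line bundles are dense in the moduli scheme of simple torsion-free sheaves of rank 1.
\end{enumerate}

\section{Moduli of 1-dimensional sheaves and Higgs bundles}\label{sec1}

\subsection{Overview}
We regard Higgs bundles as sheaves on a surface, so that both cases can be handled at once. We then record a slope inequality and its standard consequences for $M$.

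\subsection{Curves}
In case (B) let $S=\mathrm{Tot}(\CO_C(D))$, let $\overline S$ be its projective completion with any polarization $L$, and let $\beta$ be $n$ times the zero section. In case (A) let $\overline S=S$. In both cases $B$ is the open subset of $|\beta|$ formed by the curves contained in $S$. We write $\CC_B\to B$ for the universal curve and $\CC_b$ for its fibers. By the spectral correspondence \cite{BNR, Simpson}, $M$ is the moduli space of pure 1-dimensional sheaves $F$ with Fitting support in $B$ and $\chi(F)=\chi$ which are semistable for the slope
\[
\mu(F)=\chi(F)/(c_1(F)\cdot L).
\]
The map $h$ takes $F$ to its Fitting support. All 1-dimensional sheaves below have complete support in $S$.

Every complete integral curve $\Gamma\subset S$ satisfies
\begin{equation}\label{positive}
K_S\cdot\Gamma<0,\qquad \beta\cdot\Gamma>0.
\end{equation}
Indeed, in case (B) these numbers are $r(2g-2-\deg D)$ and $rn\deg D$, where $r$ is the degree of $\Gamma$ over $C$. If a member of $B$ is the sum of two nonzero effective divisors with classes $\beta'$ and $\beta''$, then
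\begin{equation}\label{connected}
\beta'\cdot\beta''>0.
\end{equation}
Otherwise $\beta'^2$ and $\beta''^2$ would both exceed $|\beta'\cdot\beta''|$ by (\ref{positive}), against the Hodge index theorem. In particular each $\CC_b$ is connected. Its arithmetic genus $d$ satisfies $2d-2=\beta^2+K_S\cdot\beta$.

The set $U$ is nonempty. In case (A) the system $|\beta|$ is base point free; this is standard for toric surfaces, and follows in general from \cite{Reider}. In case (B) with $n\geq2$, the cyclic cover branched along a reduced member of $|nD|$ is a nonsingular spectral curve. For $n=1$ we have $U=B$.

\subsection{A slope inequality}
A subsheaf of a semistable sheaf $F$ is said to have \emph{maximal slope} if it is nonzero and its slope is $\mu(F)$.

\begin{lem}\label{slope}
Let $F$ be semistable, and let $N$ be a line bundle on its support with degree $\leq0$ on every irreducible component. For any $u:F\to F\otimes N$, each of the subsheaves $\ker(u)$ and $\im(u)\otimes N^{-1}$ of $F$ is zero or has maximal slope. Moreover $N$ has degree $0$ on every component of the support of $\im(u)$.
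\end{lem}

\begin{proof}
We may assume $I=\im(u)\neq0$. Since $I$ is a quotient of $F$ and $I\otimes N^{-1}$ is a subsheaf of $F$, we have
\[
\mu(F)\leq\mu(I)\leq\mu(I\otimes N^{-1})\leq\mu(F).
\]
So equality holds throughout. By Riemann--Roch, the middle inequality would be strict if $N$ had negative degree on a component of the support of $I$.
\end{proof}

\subsection{Moduli spaces}
Fix $k\gg0$ and a vector space $H$ of dimension $\chi+k\beta\cdot L$. Let $Q$ be the scheme of quotients $\rho:H\otimes L^{-k}\to F$ such that $F$ is a semistable sheaf as above and $H\to H^0(F\otimes L^k)$ is an isomorphism. The group $G=\mathrm{GL}(H)$ acts by $\gamma\cdot\rho=\rho\circ\gamma^{-1}$, and $Q\to M$ is a good quotient \cite[Chapter 4]{HL}. In particular this morphism is affine. Since $H^1(F\otimes L^k)=0$, the Kodaira--Spencer map $T_\rho Q\to\Ext^1_S(F,F)$ is surjective.

\begin{lem}\label{dense}
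The scheme $Q$ is nonsingular of pure dimension $\beta^2+\dim G$. The stable sheaves are dense in $M$, which has pure dimension $\beta^2+1$.
\end{lem}

\begin{proof}
Let $F'$ and $F''$ be semistable of the same slope. Lemma \ref{slope} for $F'\oplus F''$ and $N=\omega_S$ gives
\[
\Ext^2_S(F'',F')=\Hom_S(F',F''\otimes\omega_S)^\vee=0.
\]
Hence the stack of semistable sheaves with any given class $\beta'$ and Euler characteristic is nonsingular of pure dimension $\beta'^2$. This proves the first claim.

A strictly semistable sheaf is an extension of some $F''$ by some $F'$ as above, with finitely many possible numerical invariants. Since $\dim\Ext^1_S(F'',F')-\dim\Hom_S(F'',F')=\beta'\cdot\beta''$, the stack of such extensions has dimension
\[
\beta'^2+\beta''^2+\beta'\cdot\beta''=\beta^2-\beta'\cdot\beta''<\beta^2
\]
by (\ref{connected}). It is representable over $[Q/G]$, so its image is nowhere dense. The remaining claims follow.
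\end{proof}

\section{Moduli of pointed sheaves}\label{sec2}

\subsection{Overview}
Fix a point $b\in B$ and a reduced irreducible component $\Gamma$ of $\CC_b$, occurring with multiplicity $m\geq1$. We construct the variety $X$ over an \'etale neighborhood of $b$. The main result of this section is Theorem \ref{submersion}.

\subsection{A transversal curve}
Let $p\in\Gamma$ be a nonsingular point of $(\CC_b)_{\mathrm{red}}$. Choose a nonsingular irreducible projective curve $E\subset\overline S$ which is not contained in $\CC_b$ and meets $\Gamma$ transversally at $p$. Let $y$ be a rational function on $E$ which is a uniformizer at $p$. The part of $\CC_b\cap E$ supported at $p$ is a Cartier divisor
\[
\Sigma_b=\mathrm{Spec}\,\BC[y]/(y^m)\subset\CC_b.
\]
We set
\[
N=\omega_S|_{\CC_b}\otimes\CO_{\CC_b}(\Sigma_b).
\]
This line bundle has degree $K_S\cdot\Gamma+1\leq0$ on $\Gamma$ and negative degree on the other components. So Lemma \ref{slope} applies to it.

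\begin{lem}\label{generic}
Suppose that $p$ lies outside a suitable finite subset of $\Gamma$. Then no semistable sheaf $F$ with Fitting support $\CC_b$ admits an injection $F\to F\otimes N$.
\end{lem}

\begin{proof}
If there is an injection, then $N$ has degree $0$ on all components by Lemma \ref{slope}. Hence $\CC_b=m\Gamma$ and $K_S\cdot\Gamma=-1$. The two sheaves have the same Hilbert polynomial, so $F\simeq F\otimes N$.

In case (A) the curve $\Gamma$ is ample, and the Hodge index theorem gives the contradiction $1=(K_S\cdot\Gamma)^2\geq K_S^2\,\Gamma^2\geq2$. In case (B) the curve $\Gamma$ has degree 1 over $C$, so $\Gamma\simeq C$. The quotient of $F|_\Gamma$ by its torsion is a vector bundle of some rank $r$ with $1\leq r\leq m$. Taking determinants, we see that the $r$-th power of $N|_\Gamma=\omega_S|_\Gamma(p)$ is trivial. As $g>0$, this happens for only finitely many $p$.
\end{proof}

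We fix $p$ as in Lemma \ref{generic}. By \'etale localization of quasi-finite morphisms \cite[18.12.1]{EGA}, there are a connected affine \'etale neighborhood $(V,b)\to(B,b)$ and an open and closed subscheme
\[
\Sigma\subset\CC_V\cap(V\times E)
\]
which is finite over $V$ and has fiber $\Sigma_b$ over $b$. Here and below a subscript $V$ denotes base change from $B$, and we shrink $V$ around $b$ whenever necessary. Being a divisor in $V\times E$, the scheme $\Sigma$ is flat of degree $m$ over $V$. After shrinking, $y$ embeds it in $V\times\BA^1$ as the zero scheme of a polynomial
\[
P(v,t)=t^m-\sigma(v)t^{m-1}+\cdots.
\]
We define
\begin{equation}\label{f}
f:V\times\BA^1\to\BA^1,\qquad f(v,t)=\sigma(v)-mt.
\end{equation}
Note that $f$ vanishes at $(v,t)\in\Sigma$ if this is the only point of $\Sigma$ over $v$.

\subsection{Pointed sheaves}
The sheaves parameterized by $Q_V$ are pure and their supports do not contain $E$. So the restriction of the universal quotient to $Q_V\times E$ is flat over $Q_V$. Its direct summand supported on $\Sigma$ pushes forward to a $G$-equivariant vector bundle $\CW$ on $Q_V$, on which $y$ acts by an endomorphism $A$. For a sheaf $F$ over $v\in V$, the length of $F|_E$ at a point is the local intersection number of $\CC_v$ and $E$. Therefore $\CW$ has rank $m$ and $A$ has characteristic polynomial $P$. In particular $\tr A=\sigma$.

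Consider the $G$-scheme
\begin{equation}\label{Y}
Y=\{(\rho,\phi,t):\ \rho\in Q_V,\ \phi\in\CW_\rho^\vee,\ t\in\BA^1,\ \phi\circ(A-t)=0\},
\end{equation}
which is affine over $M_V$. If $\phi\neq0$, then $t$ is a root of $P(v,-)$ and determines a point $x\in\Sigma_v\subset S$. The covector $\phi$ is then the same as a surjection $\phi:F\to\BC_x$, and we call $(F,\phi)$ a \emph{pointed sheaf}. We say that it is \emph{stable} if the kernel of $F\to\BC_x$ contains no subsheaf of $F$ of maximal slope. Let $Y^s\subset Y$ be the set of stable pointed sheaves.

\begin{prop}\label{GIT}
The set $Y^s$ is open, and it is a principal $G$-bundle over a scheme $X$. The forgetful morphism $q:X\to M_V$ is projective and surjective.
\end{prop}

Thus $X$ is a fine moduli space of stable pointed sheaves. We denote its universal sheaf by $\CF$. We have proper morphisms
\[
h_X=h_V\circ q:X\to V,\qquad \widetilde h=(h_X,t):X\to V\times\BA^1,
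\]
and the image of $\widetilde h$ lies in $\Sigma$.

\begin{thm}\label{submersion}
After shrinking $V$, the following hold.
\begin{enumerate}
\item[(a)] The scheme $X$ is nonsingular of pure dimension $\beta^2+1$.
\item[(b)] If $m\geq2$, then $f\circ\widetilde h:X\to\BA^1$ is smooth.
\end{enumerate}
\end{thm}

Before proving these two statements, we note how $X$ controls $\IC_M$.

\begin{cor}\label{summand}
Let $Z$ be a support of $Rh_*\IC_M$ containing $b$, and let $Z'$ be an irreducible component of its preimage in $V$. Then $Z'$ is a support of $Rh_{X*}\BQ$.
\end{cor}

\begin{proof}
By \'etale base change, $Z'$ is a support of $Rh_{V*}\IC_{M_V}$. The proper surjection $q$ has source and target of the same pure dimension, so it is a finite \'etale cover over a dense open subset of $M_V$. There $Rq_*\BQ$ has the constant sheaf as a direct summand. By (I), $\IC_{M_V}$ is a direct summand of $Rq_*\BQ[\beta^2+1]$. Now apply $Rh_{V*}$.
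\end{proof}

\subsection{Proof of Proposition \ref{GIT}}
We apply (III) over affine open subsets of $M_V$, with $\theta=\det^{-1}$. We claim that $Y^s$ is the semistable locus.

Let $(\rho,\phi,t)\in Y$ lie over $v$, and let $\lambda$ be a one-parameter subgroup with weight spaces $H_i$. Let $F_{\geq i}\subset F$ be the subsheaf generated by $H_{\geq i}=\bigoplus_{j\geq i}H_j$. The limit of $\lambda(z)\rho$ in the Quot scheme is the quotient $\bigoplus_iF_{\geq i}/F_{\geq i+1}$; see \cite[Lemma 4.4.3]{HL}. Over $v$, the bundle $\CW^\vee$ is an equivariant subbundle of the trivial bundle with fiber $(H\otimes L^{-k}|_{\Sigma_v})^\vee$. Hence $\lambda(z)(\rho,\phi,t)$ has a limit in $Y$ if and only if
\begin{enumerate}
\item[(i)] the limit of $\lambda(z)\rho$ belongs to $Q_V$, and
\item[(ii)] $\phi$ vanishes on $F_{\geq1}$.
\end{enumerate}

Assume that the point lies in $Y^s$ and that the limit exists. By (i) the graded sheaf is semistable, so $F_{\geq1}$ is zero or has maximal slope. By (ii) it is zero. Hence $H_{\geq1}=0$ and $\langle\theta,\lambda\rangle\geq0$.

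Assume instead that $\phi$ vanishes on a subsheaf $F'$ of maximal slope, where we take $F'=F$ if $\phi=0$. Let $\lambda$ have weight 1 on $H^0(F'\otimes L^k)$ and weight 0 on a complement. The sheaf $F'\oplus F/F'$ is semistable with the same invariants as $F$, so its twist by $L^k$ is globally generated and has no higher cohomology. Thus $F_{\geq1}=F'$, and (i) and (ii) hold, while $\langle\theta,\lambda\rangle<0$. This proves the claim.

An element of the stabilizer of a point of $Y^s$ is an automorphism $\gamma$ of $F$ with $\phi\gamma=\phi$. The image of $\gamma-1$ is killed by $\phi$, so it is zero by Lemma \ref{slope} and stability. Therefore $Y^s$ is a principal bundle over a scheme $X$ which is projective over $Y\sslash G$.

The scalars in $G$ act trivially on $Q_V$ and rescale $\phi$, so $Y\sslash G=M_V\times\BA^1$. The image of $X$ lies in the closed subset $M_V\times_V\Sigma$, which is finite over $M_V$. Hence $q$ is projective. Finally, a stable sheaf $F$ over $v$ has a quotient $\BC_x$ for each $x\in\Sigma_v$, and every such quotient makes it a stable pointed sheaf. So $q$ is surjective by Lemma \ref{dense}. \qed

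\subsection{Proof of Theorem \ref{submersion}}
Since $h_X$ is proper, it suffices to check (a) and (b) along the fiber over $b$, and we may do so on $Y^s$. Fix a point $(\rho,\phi,0)\in Y^s$ over $b$, with sheaf $F$. Trivialize $\CW$ near $\rho$, with fiber $W$. We write $A\in\End(W)$ for the value of our endomorphism at $\rho$, and $\dot A$ for its derivative along $\dot\rho\in T_\rho Q$. We trivialize $N|_{\Sigma_b}=\omega_E|_{\Sigma_b}$ by $dy$, so that any homomorphism $F\to F\otimes N$ restricts to an endomorphism of $W=F|_{\Sigma_b}$.

\begin{lem}\label{lift}
Suppose that $u_0\in\End(W)$ commutes with $A$, and that $\tr(u_0\dot A)=0$ for all $\dot\rho\in T_\rho Q$. Then $u_0$ is the restriction of a homomorphism $u:F\to F\otimes N$.
\end{lem}

\begin{proof}
Extend $u_0\,dy$ by zero, away from $p$, to a homomorphism $F|_E\to F|_E\otimes\omega_E$. The residue sequence
\[
0\to F\otimes\omega_S\to F\otimes\omega_S(E)\to F|_E\otimes\omega_E\to0
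\]
has a connecting map
\[
\partial:\Hom_E(F|_E,F|_E\otimes\omega_E)\to\Ext^1_S(F,F\otimes\omega_S).
\]
Under Serre duality on $\overline S$ and on $E$, it is up to sign the transpose of the restriction map $\Ext^1_S(F,F)\to\Ext^1_E(F|_E,F|_E)$. This holds because traces commute with restriction, and the connecting map $H^1(\omega_E)\to H^2(\omega_{\overline S})$ is compatible with integration.

The resolution $0\to W[y]\xrightarrow{y-A}W[y]\to W\to0$ identifies $\Ext^1_E(W,W)$ with $\End(W)/[A,\End(W)]$. Up to sign, the Kodaira--Spencer class of $\dot\rho$ restricts to the class of $\dot A$, and its Serre pairing with $u_0\,dy$ is
\[
\mathrm{Res}_{y=0}\,\tr\left((y-A)^{-1}u_0\dot A\right)dy=\tr(u_0\dot A)=0.
\]
Every element of $\Ext^1_S(F,F)$ is a Kodaira--Spencer class, so $\partial(u_0\,dy)=0$. We obtain a lift $u:F\to F\otimes\omega_S(E)$. Its residue vanishes away from $p$, so it takes values in the subsheaf $F\otimes N$.
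\end{proof}

Near our point, $Y$ is cut out in the nonsingular scheme $Q_V\times W^\vee\times\BA^1$ by the $m$ equations in (\ref{Y}). A linear relation between their differentials and that of $f=\tr A-mt$ is a pair $(w,c)\in W\times\BC$ such that
\[
\dot\phi(Aw)+\phi(\dot Aw)-\dot t\,\phi(w)+c\,(\tr\dot A-m\dot t)=0
\]
for all $(\dot\rho,\dot\phi,\dot t)$. Define $u_0\in\End(W)$ by $u_0(\xi)=c\,\xi+\phi(\xi)w$. Taking the three directions separately, the relation says that
\[
Aw=0,\qquad\phi(w)=-mc,\qquad\tr(u_0\dot A)=0\quad\text{for all }\dot\rho.
\]
As $Aw=0$ and $\phi A=0$, the endomorphism $u_0$ commutes with $A$. By Lemma \ref{lift} it extends to $u:F\to F\otimes N$, and we have
\begin{equation}\label{key}
\phi\circ u=(c+\phi(w))\,\phi=(1-m)c\,\phi.
\end{equation}

Suppose that $c=0$. Then $\phi$ kills $\im(u)\otimes N^{-1}$ by (\ref{key}), so $u=0$ by Lemma \ref{slope} and stability. Hence $u_0=0$, and $w=0$ since $\phi\neq0$. Thus the $m$ equations have independent differentials, and $Y^s$ is nonsingular of dimension $\dim Q+1$ at our point. This proves (a).

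Suppose that $c\neq0$ and $m\geq2$. Then $\phi$ kills $\ker(u)$ by (\ref{key}), so $u$ is injective by Lemma \ref{slope} and stability. This contradicts Lemma \ref{generic}. Hence $df$ does not vanish on the tangent space of $Y^s$, which proves (b). \qed

\section{Reduced curves}\label{sec3}

\subsection{Overview}
In this section $\CC_b$ is reduced. Then $m=1$ and $\Sigma$ is a section of $\CC_V\to V$. We shrink $V$ so that every $\CC_v$ is reduced, and prove the following.

\begin{prop}\label{reduced}
The only support of $Rh_{X*}\BQ$ is $V$.
\end{prop}

We first describe the fibers $X_v$ of $h_X$. Since $\CW$ has rank 1, a stable pointed sheaf $(F,\phi)$ is determined up to isomorphism by $F$, which is torsion-free of rank 1 on $\CC_v$. The sheaf $F$ is simple. Indeed, if an endomorphism $u$ acts on the line $F|_{\Sigma_v}$ by $c$, then $\phi$ kills the image of $u-c$, and so $u=c$. Thus $X_v$ maps injectively to the moduli scheme in (IV), which has dimension $d$. If $\CC_v$ is integral, all torsion-free sheaves of rank 1 are stable. Then $X_v$ maps bijectively onto the compactified Jacobian of Euler characteristic $\chi$, which is irreducible by (IV). Consequently
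\begin{equation}\label{top}
\begin{gathered}
H^j(X_v,\BQ)=0\quad\text{for }j>2d,\\
\dim H^{2d}(X_v,\BQ)=1\quad\text{if $\CC_v$ is integral}.
\end{gathered}
\end{equation}

For $v\in V$ let $\nu:\widetilde\CC_v\to\CC_v$ be the normalization. We denote by $s(v)$ the number of its components and by $a(v)$ the sum of their genera.

\subsection{The Severi inequality}
The next bound is classical; compare \cite{DH}.

\begin{lem}\label{Severi}
If $v$ is a general point of an irreducible subvariety $Z\subset V$, then
\[
\dim Z\leq a(v)-s(v)-K_S\cdot\beta.
\]
\end{lem}

\begin{proof}
After shrinking $Z$, we may assume that it is nonsingular and that the normalization of $\CC_Z$ is smooth over $Z$ with fibers $\widetilde\CC_v$. We write $\nu$ also for the map from this normalization to $S$. Given $\xi\in T_vZ$, choose local lifts $\widetilde\xi$ along $\widetilde\CC_v$. For $\zeta$ tangent to $\widetilde\CC_v$, the bivector $d\nu(\widetilde\xi)\wedge d\nu(\zeta)$ does not depend on the lift. We obtain a linear map
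\[
T_vZ\to H^0\big(\widetilde\CC_v,\ \omega_{\widetilde\CC_v}\otimes\nu^*\omega_S^{-1}\big).
\]
On the nonsingular locus of $\CC_v$, the image of $\xi$ is the normal vector field given by the inclusion $T_vV\subset H^0(\CC_v,\CO_{\CC_v}(\CC_v))$. As $\CC_v$ is reduced, the map is injective. By (\ref{positive}) and Riemann--Roch, its target has dimension $a(v)-s(v)-K_S\cdot\beta$.
\end{proof}

\subsection{Splitting off a torus}

\begin{lem}\label{torus}
Let $v\in V$, $a=a(v)$, and $T=(\BR/\BZ)^{2a}$. Over any sufficiently small classical open neighborhood $\Delta$ of $v$, there are a closed subset $X'$ of $X_\Delta=h_X^{-1}(\Delta)$ and a homeomorphism $T\times X'\simeq X_\Delta$ which identifies $h_X$ with $(\tau,x)\mapsto h_X(x)$.
\end{lem}

\begin{proof}
We construct an action of $T$ on $X_\Delta$ preserving the fibers of $h_X$, and an equivariant continuous map $X_\Delta\to T$. The fiber $X'$ of this map over $0$ then has the required property.
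\medskip

\noindent{\bf Step 1: The action.}
Choose loops $\gamma_1,\dots,\gamma_{2a}$ in the nonsingular locus $\CC_v^{\mathrm{sm}}$ which form a basis of $H_1(\widetilde\CC_v,\BZ)$. The map $H^1(\CC_v,\BZ)\to H^1(\widetilde\CC_v,\BZ)$ is surjective, since $\nu_*\BZ/\BZ$ has finite support. So there are classes $e_i\in H^1(\CC_v,\BZ)$ with $e_i(\gamma_j)=\delta_{ij}$. By properness they extend to $\CC_\Delta$ for small $\Delta$, and we represent them there by integral \v{C}ech cocycles. The transition functions
\[
\exp\Big(2\pi\sqrt{-1}\,\sum_i\tau_ie_i\Big),\qquad\tau\in(\BC/\BZ)^{2a},
\]
define a holomorphic line bundle $\CL$ on $(\BC/\BZ)^{2a}\times\CC_\Delta$, with $\CL_{\tau+\tau'}=\CL_\tau\otimes\CL_{\tau'}$. Each $\CL_\tau$ is flat, so it has degree 0 on every component of every fiber. Tensoring by it preserves the slopes of all subsheaves, and hence preserves stability. Thus $F\mapsto F\otimes\CL_\tau$ is a fiberwise action on $X_\Delta$. It is holomorphic, because Quot schemes also classify analytic families. We restrict it to $T$.
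\medskip

\noindent{\bf Step 2: A map to the torus.}
The universal sheaf $\CF$ is a line bundle on $X_v\times\CC_v^{\mathrm{sm}}$. Integrating its first Chern class over $\gamma_j$ gives a class $\alpha_j\in H^1(X_v,\BZ)$. Under the orbit map $T\to X_v$ of a sheaf $F$, the sheaf $\CF$ pulls back to $F\otimes\CL$, up to a line bundle coming from $T$. On $T\times\gamma_j$ the bundle $\CL$ has clutching function $\exp(\pm2\pi\sqrt{-1}\,\tau_j)$. So, after fixing the sign of $\alpha_j$, its pullback under every orbit map is the class of $d\tau_j$.

For small $\Delta$ the classes $\alpha_j$ extend to $X_\Delta$, where they are represented by a continuous map $\alpha:X_\Delta\to T$. The map $\tau\mapsto\alpha(\tau x)$ is homotopic to the identity of $T$ for all $x\in X_v$. This is an open condition on $x$. Since $h_X$ is proper, it holds on all of $X_\Delta$ after shrinking $\Delta$.
\medskip

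\noindent{\bf Step 3: Averaging.}
The map $(\tau,x)\mapsto\alpha(\tau x)-\alpha(x)-\tau$ vanishes on $\{0\}\times X_\Delta$ and is null-homotopic on each $T\times\{x\}$. So it has a unique continuous lift $\eta:T\times X_\Delta\to\BR^{2a}$ with $\eta(0,x)=0$. We have
\[
\eta(\tau'+\tau,x)=\eta(\tau',\tau x)+\eta(\tau,x),
\]
as both sides lift the same map and agree at $\tau'=0$. Using the Haar measure of total mass 1, put
\[
\overline\alpha(x)=\alpha(x)+\int_T\eta(\tau',x)\,d\tau'\ \in T.
\]
The identity above gives
\[
\overline\alpha(\tau x)-\overline\alpha(x)=\alpha(\tau x)-\alpha(x)-\eta(\tau,x)=\tau.
\]
Hence $\overline\alpha$ is equivariant.
\end{proof}

\subsection{Proof of Proposition \ref{reduced}}
Let $Z$ be a support of the self-dual complex $\CK=Rh_{X*}\BQ[\beta^2+1]$. Let $v\in Z$ be general, and write $a=a(v)$ and $s=s(v)$. Take $\Delta$ as in Lemma \ref{torus}, disjoint from all supports strictly contained in $Z$.

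For a constructible complex $\CG$ on $\Delta$, let $\occ(\CG)$ be the set of integers $i$ such that $\pH^i(\CG)$ has a nonzero perverse subsheaf supported in $Z\cap\Delta$. This operation takes direct sums to unions. An intersection complex has no nonzero subobject supported in a nowhere dense subset of its support. Therefore $\occ(\CK|_\Delta)$ is the set of $i$ such that $\pH^i(\CK)$ has a simple summand with support exactly $Z$. It is nonempty, and it is symmetric about $0$ by duality.

By Lemma \ref{torus} and the K\"unneth formula,
\[
\CK|_\Delta\simeq\bigoplus_{j=0}^{2a}H^j(T,\BQ)\otimes\CG[-j],\qquad\CG=R(h_X|_{X'})_*\BQ[\beta^2+1].
\]
The complex $\CG$ is constructible, being a direct summand of $\CK|_\Delta$. Hence $\occ(\CK|_\Delta)=\occ(\CG)+\{0,1,\dots,2a\}$. By symmetry this set contains an integer $i\geq a$.

The corresponding summand with support $Z$ contributes a nonzero direct summand to $H^j(X_v,\BQ)$, where by Lemma \ref{Severi}
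\[
j=\beta^2+1+i-\dim Z\ \geq\ \beta^2+K_S\cdot\beta+1+s\ =\ 2d+(s-1).
\]
By (\ref{top}) we must have $s=1$ and $j=2d$, and this summand accounts for all of the line $H^{2d}(X_v,\BQ)$.

On the other hand, the general fiber of $h_X$ is irreducible of dimension $d$. So $R^{2d}h_{X*}\BQ$ is the constant sheaf $\BQ$ on a dense open subset of the nonsingular variety $V$. By (I), $\BQ_V[-2d]$ occurs in the decomposition of $Rh_{X*}\BQ$, and it also contributes to $H^{2d}(X_v,\BQ)$. The two summands must coincide, and so $Z=V$. \qed

\section{Proof of the main theorem}\label{sec4}

\subsection{Overview}
Let $Z$ be a support of $Rh_*\IC_M$. We first use Theorem \ref{submersion} (b) to show that $Z$ contains a reduced curve. Proposition \ref{reduced} then finishes the proof.

\subsection{Nonreduced curves}

\begin{prop}\label{nonreduced}
There is a point $b\in Z$ such that $\CC_b$ is reduced.
\end{prop}

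\begin{proof}
Suppose not. In characteristic zero the general fiber of $(\CC_Z)_{\mathrm{red}}\to Z$ is reduced, and we choose $b\in Z$ with this property. We apply Section \ref{sec2} to a component $\Gamma$ of $\CC_b$ with multiplicity $m\geq2$. Let $Z'\subset V$ be an irreducible component of the preimage of $Z$ passing through $b$.

The intersection of $\Sigma$ with $(\CC_Z)_{\mathrm{red}}\times_ZZ'$ is finite over $Z'$. Its fiber over $b$ is the reduced point $p$, because $E$ is transversal to $\Gamma$. By semicontinuity, its fibers have length at most 1 after shrinking $V$. So $\Sigma$ has only one point over each point of $Z'$, and by (\ref{f}) we have an inclusion of sets
\begin{equation}\label{inclusion}
\Sigma\times_VZ'\subset f^{-1}(0).
\end{equation}

By Corollary \ref{summand}, $Z'$ is a support of $Rh_{X*}\BQ$. This complex is the direct image of $R\widetilde h_*\BQ$, which is supported on $\Sigma$, under the finite map $\Sigma\to V$. A finite map sends an intersection complex to an intersection complex on the image of its support. Hence $R\widetilde h_*\BQ$ has a nonzero direct summand $\CG$ supported in $\Sigma\times_VZ'$. By (\ref{inclusion}) and (II) we have $\varphi_f(\CG)\neq0$. But Theorem \ref{submersion} (b) and (II) give
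\[
\varphi_f\big(R\widetilde h_*\BQ\big)=R\widetilde h_*\big(\varphi_{f\circ\widetilde h}\,\BQ\big)=0,
\]
which is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm0.1} and \ref{thm0.2}}
Apply Section \ref{sec2} at a point $b\in Z$ given by Proposition \ref{nonreduced}. Corollary \ref{summand} and Proposition \ref{reduced} show that the preimage of $Z$ in $V$ is all of $V$. Hence $Z=B$.

By (I), the object $Rh_*\IC_M$ of $D^b\mathrm{MHM}(B)$ is therefore a direct sum of shifted pure Hodge modules with strict support $B$. These are determined by their restrictions to $U$. Over $U$, the morphism $h$ is the relative Picard variety $\mathrm{Pic}^{\chi+d-1}(\CC/U)$, a torsor under the relative Jacobian. Translations act trivially on the cohomology of an abelian variety, so we have isomorphisms of variations of Hodge structure
\[
(R^ih_*\BQ)|_U\simeq\wedge^iR^1\pi_*\BQ_\CC.
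\]
Since $\IC_M$ restricts to $\BQ[\dim B+d]$ on $h^{-1}(U)$, this gives (\ref{main}) and proves Theorem \ref{thm0.2}.

Neither the right side of (\ref{main}) nor $\dim M=\beta^2+1$ depends on $\chi$. The perverse and Hodge filtrations on $\mathrm{IH}^*(M)$ are determined by the object $Rh_*\IC_M$ of $D^b\mathrm{MHM}(B)$. Taking hypercohomology therefore proves Theorem \ref{thm0.1}. \qed

\begin{rmk}
The irreducibility of $M$ was not assumed, and it follows from the proof. Each irreducible component of $M$ contributes a nonzero summand to $Rh_*\IC_M$, so it dominates $B$; and $h^{-1}(U)$ is irreducible.
\end{rmk}

\end{document}
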